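# Infinite circle patterns and hyperbolic polyhedra are determined by their angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an infinite convex polyhedron in $\mathbb H^3$ of parabolic or hyperbolic type is determined by its combinatorics, dihedral angles and face angles. For trivalent, ideal and hyperideal polyhedra the dihedral angles suffice. No inequality on the angles is assumed. For regular circle patterns, we remove the cosine condition from the rigidity theorem of Ge, Jia, Yu and Zhou. We also remove the hypothesis $\sup\Theta<\pi$ from their rigidity, existence and uniformization theorems.

## 1. Introduction

### 1.1 Known results

Let $T$ be a locally finite triangulation of the plane, with angles $\Theta\in[0,\pi)$ on its edges. A *realization* of $(T,\Theta)$ is a family of closed disks $D_v\subset\mathbb C$ in which adjacent disks meet at angle $\Theta$ and the centres define a straight-line embedding of $T$. Angle $0$ means external tangency. The realization is *regular* if non-adjacent disks are disjoint. Write $\mathbb U$ for the open unit disk, and consider these conditions.

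- **(Z1)** If a triangle has $\Theta_1+\Theta_2+\Theta_3>\pi$, then $\Theta_1+\Theta_2<\pi+\Theta_3$ for every ordering of its edges.
- **(Z2)** $\sum(\pi-\Theta)>2\pi$ on every simple cycle that does not bound a triangle of $T$.
- **(Z3)** $\Theta_{uv}+\Theta_{vw}<\pi$ whenever $u,w$ are distinct non-adjacent neighbours of $v$.
- **(Z4)** $\cos\Theta_1+\cos\Theta_2\cos\Theta_3\ge0$ for every triangle and every ordering. This implies (Z1).

Rigidity for $\Theta=0$ is due to Rodin–Sullivan [RS] and Schramm [S], and the type criterion to He–Schramm [HS]. He [He] treated $\Theta\le\pi/2$ and announced extensions to $\Theta<\pi$ and to infinite polyhedra. Mishchenko [M] proved rigidity when no three disks meet. The strongest general results I know are those of Ge, Jia, Yu and Zhou [GJYZ, Theorems 1.1–1.5]. They compare with ours as follows.

| Statement | Hypotheses in [GJYZ] | Hypotheses here |
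|---|---|---|
| Rigidity of trivalent polyhedra | (Z3), (Z4), and $\sup\Theta<\pi$ if parabolic | none |
| Rigidity of regular patterns | (Z2), (Z4), and $\sup\Theta<\pi$ if parabolic | (Z1), and (Z2) for 3-cycles |
| Existence and uniformization of regular patterns and trivalent polyhedra | (Z1)–(Z3), $\sup\Theta<\pi$ | (Z1), (Z2), non-strict (Z3) |

For infinite ideal polyhedra, Ge, Yu and Zhou [GYZ] proved rigidity in the hyperbolic case. In the parabolic case they assume bounded degree, $\sup\Theta<\pi$ and a uniform gap in (Z2). They note that Bücking [Bü] obtained these results without the degree bound. The finite prototypes are [RH], [R] and [BB]. Luo, Luo and Rao [LLR] prove a parallel theorem in which the boundary metric is prescribed instead of the angles.

### 1.2 Convex patterns

We work in Minkowski space $\mathbb R^{3,1}$. *Causal* means nonzero and timelike or null. Points of $\hat{\mathbb C}=\partial\mathbb H^3$ are future null rays. A unit spacelike vector $n$ defines the disk $\{\xi:\langle\xi,n\rangle\ge0\}$, and two disks meet at angle $\Theta$ when $\langle n,n'\rangle=-\cos\Theta$. Möbius maps, which may reverse orientation, are the linear isometries preserving time orientation.

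Let $T$ now be any locally finite decomposition of the plane into polygons, called *cells*. Two cells may meet only in a vertex or an edge.

**Definition.** A *convex pattern* on $T$ consists of disks $D_v$, with unit vectors $n_v$, and a future causal or spacelike vector $x_f$ for each cell $f$, such that:

- **(P1)** $\langle x_f,n_v\rangle=0$ if $v\in f$, and $\langle x_f,n_v\rangle<0$ otherwise.
- **(P2)** If $f,h$ share the edge $vw$, then either the segment $[x_f,x_h]$ contains a future timelike vector, or $D_v,D_w$ are externally tangent and it contains a positive multiple of their tangency point $n_v+n_w$.
- **(P3)** The spherical diameters of the disks tend to $0$.

Put $\mathcal C=\{x:\langle x,n_v\rangle\le0\text{ for all }v\}$. When all angles are positive, we call $\mathcal C\cap\mathbb H^3$ a *polyhedron*. Thus a polyhedron is convex, locally finite and dual to $T$, and its edges all meet $\mathbb H^3$. Its vertices $x_f$ are finite, ideal or hyperideal. The polyhedra of [GJYZ] are the trivalent ones.

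Let $\Lambda\ne\emptyset$ be the set of accumulation points of the disks. The pattern is *parabolic* if $\Lambda$ is a point. It is *hyperbolic* if all the disks lie in an open round disk $U$ and $\Lambda\subset\partial U$.

A *corner* is a triple $w,v,w'$ of consecutive vertices of a cell. Two patterns have *the same angles* if the Gram matrices of $n_w,n_v,n_{w'}$ agree at every corner. This says that the dihedral angles and face angles agree. At a hyperideal vertex, the face angle is replaced by the distance between the two edges. If $T$ is a triangulation, the condition says only that the functions $\Theta$ agree.

### 1.3 New results

**Theorem A.** *Let $P,P'$ be convex patterns on $T$ with the same angles. If $P'$ is parabolic, or if both are hyperbolic, then a Möbius map takes $P'$ to $P$.*

**Corollary B.** *Let $P,P'$ be combinatorially equivalent polyhedra with the same dihedral angles, with $P'$ parabolic or both hyperbolic. They are isometric if (i) every vertex of each is trivalent or ideal, or (ii) neither has a finite vertex.*

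**Theorem C.** *Let $T$ be a triangulation, and let $\Theta$ satisfy (Z1), and (Z2) for 3-cycles. Let $P,P'$ be regular realizations. If $P'$ is locally finite in $\mathbb C$, they differ by a similarity. If both are locally finite in $\mathbb U$, they differ by a Möbius map. The 3-cycle condition cannot be omitted.*

Let (Z3′) be (Z3) with $\le$ in place of $<$. Fix a vertex $v_0$. Call $m:V\to[0,\infty)$ *admissible* if its sum along every infinite simple path from $v_0$ is at least $1$. The triangulation is *VEL-parabolic* if $\inf\sum m_v^2=0$ over admissible $m$.

**Theorem D.** *Assume (Z1), (Z2) and (Z3′). Put $U=\mathbb C$ if $T$ is VEL-parabolic, and $U=\mathbb U$ otherwise. Then $(T,\Theta)$ has a regular realization that is locally finite in $U$ and whose triangles fill $U$. Up to Möbius maps, it is the only parabolic or hyperbolic convex pattern with these angles. If $\Theta>0$, it defines a trivalent polyhedron.*

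For example, choose vertex-disjoint triangles $f_1,f_2,\dots$ in any $T$. Put $\Theta=\theta_i\in(\pi/2,\pi)$ on the edges of $f_i$, with $\theta_i\to\pi$, and $\Theta=0$ elsewhere. Theorem D applies, although both (Z4) and $\sup\Theta<\pi$ fail.

**Method and credit.** Condition (Z4) makes each angle of a triangle of centres monotone in the radii. We show that convexity makes the angle *sum* monotone (§3). Related maximum principles for weighted Delaunay metrics, without obtuse overlaps, appear in [LXZ]. The derivative formula we use is known [Gl], and Delaunay inequalities linear in the curvatures occur for inversive distance packings [Zhu].

The hyperbolic case then follows He's Schwarz lemma argument. For the parabolic case we replace recurrence and extremal length by a sign count in the spirit of Cauchy. We show that the ratio of radii has no saddle in any generic Möbius normalization, whereas inequivalent patterns would produce one.

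## 2. The geometry of a convex pattern

We use an elementary fact. In a 3-dimensional space, take functionals $\lambda_k$ and vectors $x_j$, indexed modulo $m\ge3$, with $\lambda_k(x_j)=0$ for $k=j,j+1$ and $\lambda_k(x_j)<0$ otherwise. Then $\{\lambda_k\le0\ \forall k\}$ is the cone over a convex polygon with vertices $x_1,\dots,x_m$. The $\lambda_k$ are the vertices of the dual polygon. In particular, any three of them are independent, and $\{k:\lambda_k(x)>0\}$ is a cyclic interval for every $x$.

Applying this in $n_v^\perp$ and in $\mathbb R^{3,1}/\mathbb Rx_f$ gives
$$
\begin{aligned}
F_v&:=\mathcal C\cap n_v^\perp=\operatorname{cone}(x_f:f\ni v),\\
\mathcal C_f&:=\{x:\langle x,n_v\rangle\le0\ \forall v\in f\}=\mathbb Rx_f+\operatorname{cone}(x_h:h\text{ shares an edge with }f).
\end{aligned}\tag{1}
$$
By (P2), each face $F_v$ meets $\mathbb H^3$. Hence no disk contains another. Put $D_f=\{\xi\in\hat{\mathbb C}:\langle\xi,x_f\rangle\ge0\}$. It is empty, a point or a disk, according as $x_f$ is timelike, null or spacelike.

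**Lemma 2.1.**

(a) *If $x_f$ is spacelike, then $\partial D_f\subset\bigcup_{v\in f}D_v$. A point of $D_f$ that is interior to some $D_w$ is interior to some $D_v$ with $v\in f$.*

(b) *The sets $D_f$ have disjoint interiors.*

(c) *$\Lambda$ meets no $D_v$ and no $D_f$, and is nowhere dense.*

(d) *For $a\notin\Lambda$, the set $S_a=\{v:a\in\operatorname{int}D_v\}$ is empty or connected.*

*Proof.* (a) Scale $x_f$ to unit length. In the formula for $\mathcal C_f$, replace each $x_h$ by the causal vector $q_h\in[x_f,x_h]$ given by (P2). Every element of $\mathcal C_f$ then has the form $tx_f+q$, where $q\in\operatorname{cone}(q_h)\subset\mathcal C$ is future causal or zero.

Suppose $\xi\in D_f$ is interior to no $D_v$ with $v\in f$. Then $\xi=tx_f+q$, and
$$0\ge\langle q,q\rangle=t^2-2t\langle\xi,x_f\rangle .$$
So $t\ge0$ and $\xi\in\mathcal C$, which means that $\xi$ is interior to no disk. If $\xi\in\partial D_f$, then $t=0$. Thus $\xi$ is a multiple of some $q_h$ and lies on a circle $\partial D_v$ with $v\in f$.

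(b) Let $x_h$ be spacelike, $h\ne f$, and write $x_h=tx_f+q$ as above. Pairing with $n_w$ for $w\in h\setminus f$ gives $t\le0$. Also $t\neq0$, since $x_h$ is spacelike. So $x_h+|t|x_f$ is future causal, and no future null vector pairs positively with both $x_f$ and $x_h$.

(c) In the Klein model, a point $\xi\in\Lambda$ is a limit of points of distinct faces. So $\xi\in\mathcal C$, and if $\xi\in D_v$ then $\xi\in F_v$.

Let $Q\subset\mathcal C$ be generated by the finitely many $x_h$ for which $h$ meets a cell containing $v$. By (1), the tangent cone of $Q$ at $\xi$ is the intersection of the half-spaces $\langle\cdot,n_u\rangle\le0$ with $\langle\xi,n_u\rangle=0$. Hence $\mathcal C=Q$ near $\xi$. By (P1), only finitely many faces meet $Q\setminus\{0\}$, a contradiction.

So $\Lambda$ misses every $D_v$, and hence every one-point $D_f$. For spacelike $x_f$, part (a) shows that $D_f\setminus\bigcup_{v\in f}D_v$ is open and meets no disk $D_w$. It therefore misses $\Lambda$. Finally, $\Lambda$ is closed and its points are limits of points of disks, so it is nowhere dense.

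(d) The set $S_a$ is finite. Given $v,w\in S_a$, join timelike vectors of $F_v$ and $F_w$ by a segment $y(s)$. Put
$$t(s)=\min_{u\in S_a}\frac{-\langle y(s),n_u\rangle}{\langle a,n_u\rangle}.$$
Then $y(s)+t(s)a$ is a path of nonzero vectors from $F_v$ to $F_w$ in $\bigcup_{u\in S_a}F_u$. Two faces that share a nonzero vector correspond to vertices of a common cell. By the elementary fact, $S_a$ meets the boundary of each cell in an interval. So $v$ and $w$ are connected in $S_a$. ∎

## 3. Comparing two faces

Let $P,P'$ have the same angles. Primes refer to $P'$. Fix a vertex $v$ with neighbours $w_1,\dots,w_m$ in cyclic order. Let $x_j$ be the vector of the cell containing $w_j,v,w_{j+1}$. In the Lorentzian 3-space $n_v^\perp$, put
$$e_j=n_{w_j}+\cos\Theta_{vw_j}\,n_v,\quad s_j=\sin\Theta_{vw_j},\quad \gamma_j=\langle e_j,e_{j+1}\rangle,\quad \Delta_j=s_j^2s_{j+1}^2-\gamma_j^2 .$$
Then $\langle e_j,e_j\rangle=s_j^2$, and $x_j$ is timelike exactly when $\Delta_j>0$. The numbers $s_j,\gamma_j,\Delta_j$ are the same for $P'$.

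**Lemma 3.1.** (a) *If $\Delta_j\le0$, then $u_j=s_j^2e_{j+1}-\gamma_je_j$ is future causal, unless $s_j=\gamma_j=0$. If $s_j=0$, then $\gamma_{j-1},\gamma_j$ are not both zero.*

(b) *For each $j$, some Möbius map takes $n'_v,e'_j,e'_{j+1}$ to $n_v,e_j,e_{j+1}$, and takes $x'_j$ to a positive multiple of $x_j$.*

*Proof.* (a) We have $\langle u_j,u_j\rangle=s_j^2\Delta_j\le0$. If $s_j>0$, the side $[x_{j-1},x_j]$ contains a future timelike vector $q\ne x_j$. Then $\langle u_j,q\rangle=s_j^2\langle e_{j+1},q\rangle<0$, so $u_j$ is future causal. If $s_j=0$, then $e_j$ is future null and a positive multiple of it lies on that side. So $\gamma_{j-1},\gamma_j\le0$, and they are not both zero.

(b) Witt's theorem gives a linear isometry matching the first three vectors. If $x_j$ is not null, compose if necessary with the reflection in $x_j^\perp$, so that $x'_j$ goes to a positive multiple of $x_j$. Time orientation is preserved, because one future causal vector goes to another: use $x_j$ if $\Delta_j>0$, use $u_j$ if $\Delta_j\le0<s_j$, and use $e_j$ if $s_j=0$. This also fixes the sign when $x_j$ is null. ∎

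For $o\in\mathbb H^3\cap n_v^\perp$, define $y(o)\in\mathbb R^m$ by $y_j(o)=-\langle e_j,o\rangle$. Call $o$ *central* if $\langle x_j,o\rangle<0$ for all $j$, and *weakly central* if $\langle x_j,o\rangle\le0$ for all $j$. Inequalities between vectors are coordinatewise.

**Proposition 3.2.** *Let $o'$ be central, and put $y=y(o)$ and $y'=y'(o')$.*

(a) *If $y\le y'$, or if $y\ge y'$ and $o$ is weakly central, then $y=y'$.*

(b) *The inequality $y\le\tau y'$ is impossible for $0<\tau<1$.*

(c) *If $y=y'$, some Möbius map takes $n'_v$ to $n_v$, $o'$ to $o$, and every $e'_j$ to $e_j$. In particular, $o$ is central.*

*Proof.* **Step 1: the angle sum.** Write $e_j=y_jo+E_j$, with $E_j$ in the Euclidean plane $o^\perp\cap n_v^\perp$. The length $N_j>0$ of $E_j$ and the angle $\varphi_j\in[0,\pi]$ between $E_j$ and $E_{j+1}$ satisfy
$$N_j^2=s_j^2+y_j^2,\qquad \cos\varphi_j=\frac{\gamma_j+y_jy_{j+1}}{N_jN_{j+1}}.\tag{2}$$
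So $\Phi=\sum\varphi_j$ is the same function of $y$ for both patterns. Also $0<\varphi_j<\pi$ exactly when $\langle x_j,o\rangle\ne0$.

For a generic direction $\theta$ in the plane, the cyclic sequence $E_j\cdot\theta=\langle e_j,\theta\rangle$ has at most two sign changes. Integrating the number of changes over a half circle gives
$$\Phi(y(o))\le2\pi .$$
Equality holds exactly when the $E_j$ lie in no open half-plane, that is, when $o$ or $-o$ lies in $\operatorname{cone}(e_j)$. By duality, $o\in\operatorname{cone}(e_j)$ exactly when $o$ is weakly central.

This proves (c). If $y=y'$, then $\Phi=2\pi$ and no $\langle x_j,o\rangle$ vanishes, so $o$ or $-o$ is interior to $\operatorname{cone}(e_j)$. The $E_j$ therefore turn in one direction through the angles $\varphi_j$, as do the $E'_j$. A planar isometry matches the two families.

**Step 2: the derivative.** Put $d_j=y_j/N_j$. Differentiating (2) gives
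$$\frac{\partial\Phi}{\partial y_j}=-\frac{\ell_j}{N_j},\qquad 
\ell_j=\frac{d_{j+1}-d_j\cos\varphi_j}{\sin\varphi_j}+\frac{d_{j-1}-d_j\cos\varphi_{j-1}}{\sin\varphi_{j-1}}.\tag{3}$$
Here $\ell_j$ is the signed length of the $j$th side of a polygonal line with support numbers $d_j$ and exterior angles $\varphi_j$. If all $\ell_j>0$ and $\Phi=2\pi$, this line is a closed convex polygon, so
$$\sum\ell_jd_j=2\,\mathrm{Area}>0.\tag{4}$$

**Step 3: a convex domain.** Let $Y_j\subset\mathbb R^2$ be the image of $\{b\in n_v^\perp\text{ future}:\langle b,b\rangle<-1\}$ under the map $b\mapsto(-\langle e_j,b\rangle,-\langle e_{j+1},b\rangle)$. It is open and convex. By Lemma 3.1(b), it is the same for both patterns. The map has kernel $\mathbb Rx_j$, so $Y_j$ consists of the pairs $(y_j(o),y_{j+1}(o))$ with $\langle x_j,o\rangle\ne0$. Define
$$Y=\{y:(y_j,y_{j+1})\in Y_j\text{ and }\ell_j(y)>0\text{ for all }j\}.$$
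We claim that $Y$ is convex, and contains $y(o)$ whenever no $\langle x_j,o\rangle$ vanishes.

Put $W_j=N_jN_{j+1}\sin\varphi_j$, $A^+=s_j^2y_{j+1}-\gamma_jy_j$ and $A^-=s_j^2y_{j-1}-\gamma_{j-1}y_j$. From (2),
$$N_j\ell_j=\frac{A^+}{W_j}+\frac{A^-}{W_{j-1}},\qquad s_j^2W_j^2=(A^+)^2+\Delta_jN_j^2,$$
and likewise $s_j^2W_{j-1}^2=(A^-)^2+\Delta_{j-1}N_j^2$. On $Y_j$ we have $A^+=-\langle u_j,b\rangle$. Lemma 3.1(a) and its mirror image now give three cases.

- If $s_j=0$, then $A^\pm\ge0$ and they are not both zero. So $\ell_j>0$ automatically.
- If $s_j>0$ and one of $\Delta_{j-1},\Delta_j$ is nonpositive, then again $\ell_j>0$ automatically. Indeed, a term $A/W$ with $\Delta\le0$ is at least $s_j$, while one with $\Delta>0$ has absolute value less than $s_j$.
- If both are positive, each term is the same odd increasing function of $A/\sqrt\Delta$. So $\ell_j>0$ is equivalent to the *linear* inequality $A^+/\sqrt{\Delta_j}+A^-/\sqrt{\Delta_{j-1}}>0$. It holds at $y(o)$, because $\ell_j$ is then the Euclidean length of the side $[x_{j-1},x_j]$ in the Klein model centred at $o$.

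This proves the claim. In particular $y'\in Y$, and $y\in\overline Y$ by continuity.

**Step 4: conclusion.** The segment $y^t=(1-t)y+ty'$ lies in $Y$ for $0<t\le1$, and $\Phi(y)\le2\pi=\Phi(y')$. By (3), $\Phi$ is strictly decreasing in each variable on $Y$. This proves (a).

For (b), move $o'$ slightly in the direction of an interior vector of $F'_v$, renormalize it, and adjust $\tau$. This makes all the inequalities $y\le\tau y'$ strict. Then perturb $o$ so that $y\in Y$. We have
$$(t+\tau(1-t))(y'-y)=(1-\tau)y^t+(\tau y'-y)\ge(1-\tau)y^t .$$
By (3) and (4), the derivative of $\Phi(y^t)$ is negative whenever $\Phi(y^t)=2\pi$. This contradicts $\Phi(y^0)\le2\pi=\Phi(y^1)$. ∎

## 4. Proof of Theorem A

A future null vector $p$ determines a Euclidean chart with $p=\infty$. In it, $z\in\mathbb C$ is represented by a null vector $\xi(z)$ with $\langle\xi(z),p\rangle=-1$. A disk with centre $c_v$ and radius $r_v$ satisfies
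$$\langle p,n_v\rangle=-\frac1{r_v},\qquad\langle\xi(z),n_v\rangle=-\frac{\operatorname{pow}_v(z)}{2r_v},\qquad \operatorname{pow}_v(z)=|z-c_v|^2-r_v^2.\tag{5}$$

**Lemma 4.1 (gluing).** *Suppose $\langle a,a\rangle=\langle a',a'\rangle$ and $\langle a,n_v\rangle=\langle a',n'_v\rangle$ for all $v$. Suppose the projections of $a,a'$ to $n_v^\perp,(n'_v)^\perp$ are always future timelike, and $\langle a',x'_f\rangle<0$ for all $f$. Then a Möbius map takes $P'$ to $P$.*

*Proof.* Apply Proposition 3.2(c) to the normalized projections. For each $v$ it gives a Möbius map $g_v$ that takes $a'$ to $a$ and matches the disks of $v$ and its neighbours. For $f\ni v$, it takes $x'_f$ to a multiple of $x_f$, and the pairing with $a$ determines that multiple.

Let $vw$ be an edge with cells $f,h$. Then $g_v$ and $g_w$ agree on $n'_v,n'_w,x'_f,x'_h,a'$. These vectors span $\mathbb R^{3,1}$. Indeed, a nonzero vector orthogonal to the first four is a multiple of a tangency point $n'_v+n'_w$, which is not orthogonal to $a'$. So $g_v=g_w$, and all the maps coincide. ∎

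### 4.1 A Schwarz lemma and the hyperbolic case

For an open round disk $U$, let $b$ be the unit vector of its complement, and put $k_v=-\langle b,n_v\rangle$. If $U=\{|z|<\rho\}$, then
$$k_v=\frac{\rho^2+r_v^2-|c_v|^2}{2\rho r_v}.\tag{6}$$
If $D_v\subset U$, then $k_v>1$, and the projection $\beta=b+k_vn_v$ is future timelike with $|\beta|=\sqrt{k_v^2-1}$. Conversely, $k_v>1$ implies $D_v\subset U$ or $U\subset D_v$. Define $k'_v$ in the same way from $P'$ and a disk $U'$.

**Lemma 4.2.** *Suppose $Z=\{v:D'_v\subset U'\}$ is finite and nonempty. Suppose that for each $v\in Z$, the disk $U$ contains $D_v$, its neighbours, and $D_f$ for all $f\ni v$. Then $k'_v\le k_v$ on $Z$.*

*Proof.* No disk of $P'$ contains another, so $k'\le1$ outside $Z$. Suppose $\lambda=\max_Zk'/k>1$, attained at $v$. Then $k'_w\le\lambda k_w$ for every neighbour $w$ of $v$.

Put $o=\beta/|\beta|$ and $o'=\beta'/|\beta'|$. The point $o$ is central: a causal $x_f$ pairs negatively with $o$, and a spacelike one does because $D_f\subset U$. Since $y_j(o)=(k_{w_j}+k_v\cos\Theta_{vw_j})/|\beta|$, we obtain
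$$y'(o')\le\tau\,y(o),\qquad \tau^2=\frac{\lambda^2k_v^2-\lambda^2}{\lambda^2k_v^2-1}<1 .$$
This contradicts Proposition 3.2(b), with the two patterns exchanged. ∎

Now let both patterns be hyperbolic, normalized to lie in $\mathbb U$. Every $D_f$ lies in $\mathbb U$. Otherwise, by Lemma 2.1(a), it would contain $\hat{\mathbb C}\setminus\mathbb U$ and hence $\Lambda$.

Apply Lemma 4.2 with $U=\mathbb U$ and $U'=\{|z|<\rho\}$, and let $\rho\uparrow1$. This gives $k'\le k$ for $U=U'=\mathbb U$. By symmetry $k'=k$. Lemma 4.1, with $a=a'=b$, proves the hyperbolic case.

### 4.2 The parabolic case

Let $P'$ accumulate only at $p=\infty$. By Lemma 2.1(c), $\langle p,n'_v\rangle<0$ and $\langle p,x'_f\rangle<0$ for all $v$ and $f$. For a future null vector $a$, put
$$R_a(v)=\frac{\langle a,n_v\rangle}{\langle p,n'_v\rangle}.$$
This is $r'_v$ divided by the signed radius of $D_v$ in the chart with $a=\infty$.

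Suppose $R_a(v)>0$, and let $o,o'$ be the normalized projections of $a,p$ at $v$. Then $o'$ is central, and
$$y_j(o)=\frac{\langle a,n_{w_j}\rangle}{\langle a,n_v\rangle}+\cos\Theta_{vw_j}.$$
So $y_j-y'_j$ has the sign of $R_a(w_j)-R_a(v)$. Proposition 3.2(a) gives the following maximum principle.

> **(MP)** Suppose $R_a(v)>0$ and some neighbour has a different value. Then some neighbour has a larger value. Moreover, either some neighbour has a smaller value, or $a\in\operatorname{int}D_f$ for a cell $f\ni v$.

**Lemma 4.3.** *If $a\notin\Lambda$, then $R_a(v)\to+\infty$ as $v$ leaves every finite set.*

*Proof.* Choose a small closed disk $B$ around $a$ that misses $\Lambda$, and put $U=\hat{\mathbb C}\setminus B$. Only finitely many $D_v$ meet $B$. If $B$ meets $D_f$ but no $D_v$ with $v\in f$, then $B\subset D_f$. By Lemma 2.1(b), this happens for at most one $f$. So, outside a finite set $V_0$, every vertex satisfies the condition on $U$ in Lemma 4.2. Formula (6), in the chart $a=\infty$, gives $k_v\le-C\langle a,n_v\rangle$ for $v\notin V_0$, with a constant $C>0$.

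Choose $M$ so that $D'_u\subset\{|z|\le M\}$ for all $u\in V_0$. All but finitely many $D'_v$ miss $\{|z|\le M\}$. For such a $v$, let $U'$ be the open disk with centre $c'_v$ and radius $|c'_v|-M$. Lemma 4.2 and (6) give
$$-C\langle a,n_v\rangle\ge k_v\ge k'_v\ge\frac{|c'_v|-M}{2r'_v}.$$
Hence $R_a(v)\ge(|c'_v|-M)/(2C)\to\infty$. ∎

Call $a$ *generic* if it lies neither in $\Lambda$ nor on any circle $\partial D_v$. Generic vectors are dense in the future null cone. At most one cell $f_a$ has $a\in\operatorname{int}D_{f_a}$. If it exists, add a vertex $*$ inside it, join $*$ to all its vertices, and put $R_a(*)=0$. For $\lambda>0$, let $V_+=\{R_a>\lambda\}$ and $V_-=\{R_a<\lambda\}$ in the resulting plane graph.

**Lemma 4.4 (no saddles).** *Let $a$ be generic and $\lambda>0$. There are no four vertices lying alternately in $V_+$ and $V_-$, in cyclic order, on a cell other than $f_a$, or among the neighbours of a vertex with $R_a=\lambda$.*

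*Proof.* No component of $V_+$ is finite. Otherwise, by (MP), the maximum of $R_a$ on it would spread to every vertex of $T$.

By Lemma 4.3, $V_-$ is finite. The same argument with minima shows that each component of $V_-$ contains $*$ or meets $S_a=\{R_a<0\}$. The set $S_a$ is connected by Lemma 2.1(d). If $*$ exists and $S_a\ne\emptyset$, then $S_a$ contains a neighbour of $*$ by Lemma 2.1(a). Hence $V_-$ is connected.

Given four alternating vertices, join the two in $V_-$ by a simple path in $V_-$. Close this path through the given cell or vertex. The resulting Jordan curve separates the two vertices of $V_+$ and misses the subgraph spanned by $V_+$. So it encloses a finite component of $V_+$, a contradiction. ∎

*End of the proof of Theorem A.* Let $w,v,w'$ be a corner of a cell $f$. The image of $p$ under the map in Lemma 3.1(b) is a future null vector $a_0=a(v,f)$ with
$$R_{a_0}(w)=R_{a_0}(v)=R_{a_0}(w')=1,\qquad\langle a_0,x_f\rangle<0 .$$
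It is the only such vector. Indeed, the equations determine it modulo $\mathbb Rx_f$, and the only other possible null solution is its reflection in $x_f^\perp$.

The tangent space $a_0^\perp$ of the null cone does not contain $x_f$. Therefore **the values $R_a(w),R_a(v),R_a(w')$ are local coordinates for $a$ near $a_0$.**

*First, $R_{a_0}=1$ on all of $f$.* Suppose $R_{a_0}(u)\ne1$ for some $u\in f$. Choose a nearby generic $a$ with $R_a(v)$ on the same side of $1$ as $R_a(u)$, and with $R_a(w),R_a(w')$ on the other side. Since $f\ne f_a$, this contradicts Lemma 4.4 with $\lambda=1$.

*Second, $R_{a_0}=1$ on all neighbours of $v$.* Suppose not, and apply (MP) at $a_0$. Its conclusions persist for nearby $a$. So, with $\lambda=R_a(v)$, the vertex $v$ has a neighbour in $V_+$ and a neighbour in $V_-$ (possibly $*$), both different from $w,w'$. The neighbours $w,w'$ are consecutive around $v$, because $f\ne f_a$. We can prescribe the signs of $R_a(w)-\lambda$ and $R_a(w')-\lambda$ with $a$ generic. One choice makes the four neighbours alternate, contradicting Lemma 4.4.

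By the first statement and uniqueness, $a(v,f)$ does not depend on $v\in f$. By the second statement and Proposition 3.2(c), $\langle a_0,x_h\rangle<0$ for every cell $h\ni v$, and so $a(v,h)=a(v,f)$. Hence $a(v,f)$ is a single vector $a$, and $R_a\equiv1$. Lemma 4.1 with $a'=p$ completes the proof. ∎

*Proof of Corollary B.* (i) At a trivalent vertex, the dihedral angles determine the Gram matrix. At an ideal vertex all face angles are zero, that is, $\gamma_j=-s_js_{j+1}$. So Theorem A applies.

(ii) The sum $\sum(\pi-\Theta)$ equals $2\pi$ at an ideal vertex and exceeds $2\pi$ at a hyperideal one. So corresponding vertices have the same type. We truncate both polyhedra. In each hyperideal cell $f$, add a vertex with disk $D_f$ and unit vector $x_f$, and join it to the vertices of $f$.

Since $\Theta>0$, the proof of Lemma 2.1(b) shows that for each $h\ne f$ some $x_h+tx_f$ with $t>0$ is timelike. Hence $\langle x_f,x_h\rangle<-\sqrt{\langle x_h,x_h\rangle}$. To the new triangle of $f$ bordering a cell $h$, assign the future timelike vector $x_h-\langle x_h,x_f\rangle x_f$. The inequality gives (P1), and (P2) holds because the new vectors are timelike. The disks $D_f$ are disjoint and meet the old disks, so (P3) holds and $\Lambda$ is unchanged. In the hyperbolic case they lie in $U$, by §4.1. The new dihedral angles are all $\pi/2$, so (i) applies. ∎

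## 5. Regular patterns are convex

**Lemma 5.1.** *Let three angles satisfy (Z1).*

(a) *Any three radii are realized by disks $D_i,D_j,D_k\subset\mathbb C$ with these angles, and their centres are not collinear.*

(b) *If $\Theta_{ij}>0$, then $D_k$ does not contain the common chord of $D_i,D_j$. If $\Theta_{ij}=0$, their tangency point is not interior to $D_k$.*

(c) *If the angle sum is less than $\pi$, the three disks have no common point.*

*Proof.* Let $G$ be the Gram matrix. Its adjugate $G^*$ has entries $G^*_{kk}=\sin^2\Theta_{ij}$ and $G^*_{ij}=\cos\Theta_{ij}+\cos\Theta_{ik}\cos\Theta_{jk}$. If the angle sum exceeds $\pi$, the angles are those of a spherical triangle, and $G$ is positive definite. Otherwise $G^*_{ij}\ge\sin\Theta_{ik}\sin\Theta_{jk}$. Then $G^*\neq0$ has nonnegative entries and $\det G\le0$, with $\det G<0$ if the sum is less than $\pi$.

With $\kappa=(1/r_i,1/r_j,1/r_k)$, Heron's formula reads $4\,\mathrm{Area}^2=(r_ir_jr_k)^2\,\kappa^{T}G^*\kappa$. This is positive in both cases, which proves (a).

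Suppose $\Theta_{ij}>0$, and put $u=\sum_lG^*_{kl}n_l$. This vector lies in the Lorentzian plane $\{n_i,n_j\}^\perp$, which is spanned by the endpoints of the chord. Also $\langle u,u\rangle=\sin^2\Theta_{ij}\det G$. So $u$ is spacelike or, by (5), future causal. Hence $u$, and therefore $n_k$, pairs negatively with an endpoint. This proves (b). If the sum is less than $\pi$, then $u$ is future timelike and a nonnegative combination of the $n_l$. This proves (c).

If $\Theta_{ij}=0$, then (Z1) forces the sum to be at most $\pi$. Both (b) and (c) follow from $\langle n_i+n_j,n_k\rangle=-\cos\Theta_{ik}-\cos\Theta_{jk}$. ∎

For a triangle $f$ of a realization, let $z_f$ be the point having equal power $\sigma_f$ with respect to its three disks. Put $x_f=\xi(z_f)-\frac12\sigma_fp$. This vector is future causal or spacelike, and by (5),
$$\langle x_f,x_f\rangle=\sigma_f,\qquad\langle x_f,n_w\rangle=\frac{\sigma_f-\operatorname{pow}_w(z_f)}{2r_w}.\tag{7}$$

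**Lemma 5.2.** *Let $K$ triangulate the plane or a triangle. Let $\Theta$ satisfy (Z1), and (Z2) for 3-cycles. Consider a realization, and assume either that it is regular, or that non-adjacent disks have disjoint interiors and (Z2) holds. Then no point is interior to four disks, (P1) holds, and (P2) holds on inner edges. If $K$ triangulates the plane, the realization is a convex pattern.*

*Proof.* Among four pairwise adjacent vertices, three form a cycle surrounding the fourth. By Lemma 5.1(c), their disks have no common point. So no point is interior to four disks. The total spherical area is therefore finite, which gives (P3).

Let $f=ijk$ and $h=ijl$ share an edge. Parametrize the radical axis of $D_i,D_j$ by $t$, increasing toward the side of $c_k$, so that the common chord is $[-c,c]$. Let $t_f,t_h$ be the parameters of $z_f,z_h$. On the axis, $\operatorname{pow}_k\le\operatorname{pow}_i$ exactly for $t\ge t_f$, and $\operatorname{pow}_l\le\operatorname{pow}_i$ exactly for $t\le t_h$. Lemma 5.1(b) gives
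$$t_f>-c,\ \ t_h<c\quad\text{if }c>0;\qquad t_f\ge0\ge t_h\quad\text{if }c=0.$$

Suppose $t_f\le t_h$. If $c>0$, then $z_f$ is interior to all four disks, which is impossible. If $c=0$, all four circles pass through the tangency point. This is impossible for a regular realization. It also gives $\Theta_{ik}+\Theta_{kj}=\Theta_{il}+\Theta_{lj}=\pi$, which violates (Z2). Hence $t_h<t_f$. The interval $[t_h,t_f]$ meets the open chord or contains the tangency point, which proves (P2).

It follows that the points $z_f$ around a vertex $v$ are the vertices of a convex polygon, unbounded if $v$ is an outer vertex. Its sides have positive length and outer normals $c_w-c_v$. So $\operatorname{pow}_w(z_f)>\sigma_f$ whenever $w\notin f$ is adjacent to a vertex of $f$.

Now let $w$ be adjacent to no vertex of $f$. If $\sigma_f<0$, then $z_f$ is interior to the disks of $f$, so $\operatorname{pow}_w(z_f)>0>\sigma_f$. If $\sigma_f\ge0$, then $t_f\ge c$ for each edge of $f$, so $z_f$ lies in the closed triangle of centres. The segment $[z_f,c_w]$ meets the boundary of this triangle at a point $\zeta$, and $\zeta\in D_i$ for some $i\in f$.

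The affine function $\operatorname{pow}_w-\operatorname{pow}_i$ is negative at $c_w$ and nonnegative at $\zeta$. It is therefore positive at $z_f$, unless $z_f=\zeta\in\partial D_w$. In that case $t_f=c=0$ for some edge of $f$. Then $D_w$ passes through a tangency point of two disks of $f$ and overlaps one of them, a contradiction. By (7), this proves (P1). ∎

*Proof of Theorem C.* Lemma 5.2 and Theorem A give a Möbius map $g$ from $P'$ to $P$. Suppose that $P'$ is locally finite in $\mathbb C$ and that $q=g^{-1}(\infty)$ is finite. Then $\xi(q)$ pairs negatively with every $n'_v$ and every $x'_f$. By local finiteness, $\sigma=\min_v\operatorname{pow}'_v(q)>0$ is attained at some $v$. The vector $\xi(q)-\frac12\sigma p$ lies in $F'_v$ and pairs positively with $\xi(q)$. This contradicts (1), so $g$ is a similarity.

For sharpness, take three unit disks with centres equally spaced on $|z|=3/5$. They meet each other with $\cos\Theta=-0.46$. Add a disk centred at $0$, of radius either $1$ or $16/25$. In both cases it lies in the interior of their union and meets each of them with $\cos\Theta=-0.82$.

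Surround the unit disks by three equal mutually tangent disks, each tangent to two of them, and continue with such layers indefinitely. We get two regular realizations of the same data. Both are locally finite in $\mathbb C$, and they are not similar. Condition (Z1) holds, since $2\arccos(-0.82)<\pi+\arccos(-0.46)$. ∎

## 6. Proof of Theorem D

All angle functions in this section satisfy (Z1), (Z2) and (Z3′). These conditions pass from $\Theta$ to $t\Theta$ for $0\le t\le1$. A subcomplex is *full* if it contains every edge joining two of its vertices.

**Lemma 6.1.** *Let $P_n$ be regular realizations of $(K_n,\Theta_n)$, where $\Theta_n\to\Theta$. Assume one of the following.*

(i) *$K_n=K$ triangulates a triangle, and the outer disks have radius $1$ and bounded centres.*

(ii) *The $K_n$ are full triangulated closed disks exhausting a triangulation $K$ of the plane, and $D^n_{v_0}$ is the unit disk.*

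*Then a subsequence converges to a regular realization of $(K,\Theta)$.*

*Proof.* We first show that the radii do not degenerate. In case (i) they are bounded above, since no disk contains another. Suppose some $r_v\to0$. In case (ii), suppose $r_v/r_u\to0$ on some edge $uv$, and renormalize so that $D_u$ is the unit disk. In both cases, pass to a subsequence on which all radii converge in $[0,\infty]$. Let $A$ be the component containing $v$ of the set of vertices with limit $0$.

The set $A$ is finite also in case (ii). Its disks converge to a single point $\xi\in\partial D_u$. The disks of its outside neighbours subconverge to disks or half-planes with $\xi$ on their boundary. No point is interior to four of these, so there are at most six such neighbours. Since $K$ has one end, an infinite $A$ would be cofinite. It would then contain a cycle surrounding $u$. The centres along this cycle would surround $c_u$ and tend to $\xi$, which is impossible.

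Now use Thurston's angle count [T]. Let $\nu_i$ be the number of triangles with exactly $i$ vertices in $A$. In a triangle with two or three such vertices, the angles at those vertices have total tending to $\pi$. In a triangle $f$ with one, the angle there tends to $\pi-\Theta(e_f)$ by (2), where $e_f$ is the opposite edge. Summing the angles at the vertices of $A$ gives
$$\sum_f(\pi-\Theta(e_f))=2\pi|A|-\pi(\nu_2+\nu_3)=2\pi\chi(A)\le2\pi .$$
Here $\chi(A)$ is the Euler characteristic of the connected complex spanned by $A$. The edges $e_f$ contain a simple cycle surrounding $A$. This contradicts (Z2).

So a subsequence converges with positive finite radii. By Lemma 5.1(a), the limit triangles are nondegenerate. The limit map is thus a locally injective limit of embeddings, and so an embedding. Non-adjacent disks have disjoint interiors, so Lemma 5.2 applies.

Suppose non-adjacent disks $D_u,D_w$ touch at $\xi=n_u+n_w$. We may take $u$ to be an inner vertex. If $\xi$ is interior to some $D_k$, then $k$ is adjacent to both, and $\cos\Theta_{uk}+\cos\Theta_{kw}<0$. This contradicts (Z3′). Otherwise $\xi\in F_u$. Then (1) and (P1) give $\langle\xi,n_w\rangle<0$, again a contradiction. ∎

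The next lemma is close to a theorem of Zhou [Z].

**Lemma 6.2.** *If $K$ triangulates a triangle, then $(K,\Theta)$ has a regular realization with outer radii $1$.*

*Proof.* Consider the set of $t\in[0,1]$ for which the claim holds for $t\Theta$. The claim for $t=0$ is Koebe's circle packing theorem [K]. The set is closed by Lemma 6.1.

The angle sum at an inner vertex $v$ is $\Phi(y)$, with $y_j=r_v/r_{w_j}+\cos(t\Theta_{vw_j})$. At a regular realization, Lemma 5.2 and (3) give $\partial\Phi/\partial y_j<0$. So the linearized equations $\Phi=2\pi$ say that the variation of $\log r_v$ is a positively weighted mean of the variations at its neighbours. With the outer radii fixed, the only solution is zero. The implicit function theorem gives radii with angle sums $2\pi$ for nearby $t$. These radii develop to a nearby configuration, which is still embedded and regular. Hence the set is also open. ∎

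### Construction

Exhaust $T$ by full triangulated closed disks $T_n$. To make a disk full, repeatedly add the region cut off by an outside edge joining two boundary vertices; the boundary gets shorter each time.

Cone off $\partial T_n$ with a vertex $*$, giving the new edges angle $0$. Call the resulting sphere triangulation $\hat T_n$. Remove one open triangle at $*$. The three conditions still hold, so Lemma 6.2 applies.

By a Möbius map, arrange that $D^n_{v_0}$ is the unit disk and $D^n_*=\{|z|\ge L_n\}$. The image of the straight-line embedding is a drawing of $\hat T_n$ on the sphere. In this drawing each vertex lies in its disk, and each edge lies in its two disks.

The new Euclidean centres also embed $T_n$. Indeed, let $f$ be a triangle of $T_n$. By Lemma 5.1(a), its centres are non-collinear in every chart with $\infty\in\operatorname{int}D^n_*$. This means that $\langle x_f,\cdot\rangle$ has no zero on $\operatorname{int}D^n_*$. It is negative there, since $D^n_*\subset D_f$ would contradict $\langle x_f,n_*\rangle<0$. So (7) holds in the new chart up to a positive factor. Then (P1) says that the triangles of $T_n$ are projections of lower facets of the convex hull of the points $(c_v,|c_v|^2-r_v^2)$. Hence they are embedded.

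By Lemma 6.1, a subsequence converges to a regular realization $P$ of $(T,\Theta)$, with $L_n\to L\in(1,\infty]$. By Lemma 5.2, $P$ is a convex pattern. Its triangles cover an open set $\Omega\subset U:=\{|z|<L\}$.

### Two observations

The remaining steps are length–area arguments in the tradition of [RS] and [HS].

**(O1)** *Let a segment or ray in $\Omega$ end at $\xi\in\partial\Omega$. Then some walk in $T$ leaves every finite set, and its disks all meet the segment and converge to $\xi$.*

To see this, subdivide the segment at points of the 1-skeleton so that consecutive points lie in a common triangle. For each point, choose a vertex of its edge whose disk contains it. Now use (P3).

**(O2)** For an annulus $\mathcal A=\{\rho\le|z-\xi|\le2\rho\}$, let $\mu_v$ be the proportion of radii $s\in[\rho,2\rho]$ for which $D_v$ meets the circle $|z-\xi|=s$. *If no disk meeting $\mathcal A$ contains $\xi$, then $\sum\mu_v^2\le36$.*

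Indeed, $D_v\cap\mathcal A$ contains a disk of diameter $\mu_v\rho$, and no point is interior to four disks.

### The triangles fill $U$

Suppose $\Omega\ne U$. Then some segment from $0$ first leaves $\Omega$ at a point $\xi\in U$. By (O1), $\xi\in\Lambda$, so $\xi$ lies in no disk. Choose $\rho_1>\rho_2>\cdots$ so that no disk meets two of the annuli $\mathcal A_k=\{\rho_k\le|z-\xi|\le2\rho_k\}$. Take $\rho_1$ so small that $\{|z-\xi|\le2\rho_1\}$ lies in $U$ and misses $D_{v_0}$ and its neighbours.

Choose a compact round disk $B\subset U$ containing this set and $D_{v_0}$. Diameters and distances below are spherical. Fix a small $\delta>0$ with $\operatorname{diam}D_{v_0}\ge\delta$ and $\operatorname{dist}(B,D^n_*)\ge\delta$ for large $n$.

Put $m_v=\operatorname{diam}D^n_v$ for $v\in T_n$. By the area bound, $\sum m_v^2\le C_0$ for an absolute constant $C_0$. Choose $N$ so that $\eta:=6\sqrt{C_0/N}<\delta/2$. By (O1), there is an infinite walk $\Gamma$ whose disks in $P$ lie in $\{|z-\xi|<\rho_N\}$. Let $w$ be its first vertex, and take $n$ so large that $D^n_w\subset B$. Stop $\Gamma$ at its first vertex on $\partial T_n$.

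For some $k\le N$, the vertices whose disks in $P$ meet $\mathcal A_k$ have $\sum m_v^2\le C_0/N$. By (O2) and the Cauchy–Schwarz inequality, there is $s\in[\rho_k,2\rho_k]$ with
$$\sum_{v\in S}m_v\le\eta,\qquad S=\{v\in T_n:D_v\text{ meets }|z-\xi|=s\}.$$
The set $S\cup\{*\}$ separates $v_0$ from $\Gamma$ in the triangulation $\hat T_n$. So it contains a simple cycle separating them. Let $J$ be this cycle in our drawing of $\hat T_n$.

- If the cycle contains $*$, then $J$ lies within $\eta$ of $D^n_*$. It therefore misses $B$, and cannot separate $v_0$ from $w$.
- Otherwise $\operatorname{diam}J\le\eta$, so one side of $J$ has diameter at most $2\eta<\delta$. But one side contains $D_{v_0}$. The other contains the drawing of $\Gamma$ continued to $*$, which joins $B$ to $D^n_*$. Both sides thus have diameter at least $\delta$.

Both cases are impossible, so $\Omega=U$. The centres are then discrete in $U$, so $\Lambda\subset\partial U$. By (O1), $\Lambda=\partial U$, and by Lemma 2.1(c) all disks lie in $U$. Thus $P$ is locally finite in $U$.

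### The type

Suppose $L=\infty$. Choose $N$ large annuli about $0$ such that no disk meets two of them. The average of their functions $\mu$ is admissible, and by (O2) its square sum is at most $36/N$. So $T$ is VEL-parabolic.

Suppose $L<\infty$, and let $m$ be admissible. By (O1), the disks meeting any given radius of $U$ have $\sum m_v\ge1$. The proportion of radii meeting $D_v$ is at most $Cr_v$ for a constant $C$, since the centres other than $c_{v_0}$ are bounded away from $0$. Also $\sum r_v^2\le3L^2$. Hence
$$1\le C\sum m_vr_v\le\sqrt3\,CL\Big(\sum m_v^2\Big)^{1/2},$$
and $T$ is not VEL-parabolic. Rescaling gives $U=\mathbb U$.

Uniqueness follows from Theorem A. If $\Theta>0$, the convex pattern $P$ defines a trivalent polyhedron. This proves Theorem D. ∎

## References

- [BB] X. Bao, F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space*, Bull. Soc. Math. France 130 (2002).
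- [Bü] U. Bücking, *On rigidity and convergence of circle patterns*, Discrete Comput. Geom. 61 (2019).
- [GJYZ] H. Ge, L. Jia, H. Yu, P. Zhou, *Characterizations of infinite circle patterns and convex polyhedra in hyperbolic 3-space*, arXiv:2511.09368.
- [GYZ] H. Ge, H. Yu, P. Zhou, *Infinite ideal polyhedra in hyperbolic 3-space: existence and rigidity*, arXiv:2506.19528.
- [Gl] D. Glickenstein, *Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds*, J. Differential Geom. 87 (2011).
- [He] Z.-X. He, *Rigidity of infinite disk patterns*, Ann. of Math. 149 (1999).
- [HS] Z.-X. He, O. Schramm, *Hyperbolic and parabolic packings*, Discrete Comput. Geom. 14 (1995).
- [K] P. Koebe, *Kontaktprobleme der konformen Abbildung*, Ber. Sächs. Akad. Wiss. Leipzig 88 (1936).
- [LLR] F. Luo, Y. Luo, Z. Rao, *A rigidity theorem for convex sets in hyperbolic 3-space*, arXiv:2602.23558.
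- [LXZ] Y. Luo, X. Xu, C. Zheng, *Maximal principles in discrete conformal geometry with application to the rigidity of infinite triangulations*, arXiv:2208.04502.
- [M] A. M. Mishchenko, *Rigidity of thin disk configurations, via fixed-point index*, arXiv:1302.2380.
- [R] I. Rivin, *A characterization of ideal polyhedra in hyperbolic 3-space*, Ann. of Math. 143 (1996).
- [RH] I. Rivin, C. D. Hodgson, *A characterization of compact convex polyhedra in hyperbolic 3-space*, Invent. Math. 111 (1993).
- [RS] B. Rodin, D. Sullivan, *The convergence of circle packings to the Riemann mapping*, J. Differential Geom. 26 (1987).
- [S] O. Schramm, *Rigidity of infinite (circle) packings*, J. Amer. Math. Soc. 4 (1991).
- [T] W. Thurston, *The geometry and topology of three-manifolds*, Princeton lecture notes, Chapter 13.
- [Z] Z. Zhou, *Producing circle patterns via configurations*, arXiv:2010.13076.
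- [Zhu] X. Zhu, *The existence of inversive distance circle packing on polyhedral surface*, arXiv:2311.01272.
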